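\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\ha}{I_{\mathcal F,M}}

\begin{document}
\title{On the Parametric Characterization of\\
Sequentially Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N. T. Cuong and D. T. Cuong showed that the sequentially Cohen-Macaulay
property of a module is detected by the colength of the squares of one good
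system of parameters. We give a short proof of their theorem, over an arbitrary
Noetherian local ring, by applying the depth lemma to multiplication by $x$ on
$M/x^2M$. Their characterization by dd-sequences is then obtained as a
consequence.\\
{\it Keywords:} sequentially Cohen-Macaulay module, good system of parameters,
multiplicity, depth lemma.\\
{\it AMS Classification:} 13H10, 13H15, 13C15.
\end{abstract}

\section{Introduction}
Sequentially Cohen-Macaulay modules go back to Stanley \cite{st} in the graded
case, and to Schenzel \cite{sch} and Cuong-Nhan \cite{cn} in the local case.
They are the modules having a filtration whose factors are Cohen-Macaulay of
increasing dimensions. Let $M$ be a finitely generated module of dimension $d$
over a Noetherian local ring. A single system of parameters $\un x$ decides
whether $M$ is Cohen-Macaulay, through the equality
$\ell(M/\un xM)=e(\un x;M)$. To extend this criterion, Cuong and Cuong \cite{cc}
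consider filtrations $\F: M_0\subset\cdots\subset M_t=M$ satisfying the
{\it dimension condition}, which means that the dimensions $d_i=\dim M_i$
increase strictly. They call $\un x$ {\it good} for $\F$ if
$M_i\cap(x_{d_i+1},\ldots,x_d)M=0$ for $i<t$, and they put
$$\ha(\un x)=\ell(M/\un xM)-\sum_{i=0}^te(x_1,\ldots,x_{d_i};M_i),$$
where a module of finite length contributes its length. The heart of their main
theorem \cite[Theorem 3.9]{cc} is that $M$ is sequentially Cohen-Macaulay as
soon as $\ha(x_1^2,\ldots,x_d^2)=0$ for one such pair $\F,\un x$.

Their proof has three stages. The function $\ha(x_1^{n_1},\ldots,x_d^{n_d})$ is
shown to be monotone, and its vanishing is spread from the squares to all
exponents. The theory developed in \cite{dd} then shows that $\un x$ is a
dd-sequence. Finally, two more inductions, modulo the powers of $x_2$ and modulo
$x_1$, show that the factors of the dimension filtration are Cohen-Macaulay. We
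know of no other proof. The later criteria of Cuong-Truong \cite{ct} and
Cuong-Goto-Truong \cite{cgt} start from different hypotheses, which involve
infinitely many powers of a parameter ideal.

In this note we go from the squares to the conclusion in one induction. Put
$x=x_d$. The hypothesis passes to $M/x^2M$, and it forces $x$ to be regular on
$xM$. With $C=xM/x^2M$ there is then an exact sequence
$$0\longrightarrow (0:_Mx)\oplus C\longrightarrow M/x^2M
\stackrel{x}{\longrightarrow}C\longrightarrow 0.$$
Since $C$ occurs at both ends, the depth lemma lifts the sequentially
Cohen-Macaulay property from $M/x^2M$ to $M$. Monotonicity, Lech's formula and
dd-sequences are not needed. The closest antecedent of this step is Goto's
theorem on approximately Cohen-Macaulay rings \cite[Theorem 1]{g}, where $M=R$,
$0:x=0:x^2$ and $R/x^2R$ is Cohen-Macaulay. The idea of recovering depth from
the quotient by a square is his.

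Section 2 contains two elementary lemmas on good systems of parameters. The main
theorem is proved in Section 3. In Section 4 we deduce from it the second
characterization of Cuong and Cuong \cite[Theorem 3.8]{cc}. Only textbook facts
are used without proof.

\section{Good systems of parameters}
We fix a Noetherian local ring $(R,\fm)$ and an $R$-module $M\neq0$ of dimension
$d$. All modules are finitely generated, $\dim 0=-\infty$ and $\depth 0=\infty$.
For $\un x=(x_1,\ldots,x_d)$ and positive integers $n_1,\ldots,n_d$ we write
$\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d})$ and $\un x'=(x_1,\ldots,x_{d-1})$.

We recall the following facts from \cite[Sections 1.2, 2.1 and 4.7]{bh}. In the
first two, $\un y=(y_1,\ldots,y_r)$ is a sequence in $\fm$ with
$\ell(N/\un yN)<\infty$.
\begin{itemize}
\item[(A)] The multiplicity $e(\un y;N)$ does not depend on the order of the
$y_i$. It is $\ell(N)$ if $r=0$, and it is
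$e(\un y';N/y_rN)-e(\un y';0:_Ny_r)$ if $r>0$.
\item[(B)] $e(\un y;N)$ is additive on short exact sequences and non-negative.
It vanishes if and only if $\dim N<r$.
\item[(C)] If $N$ is Cohen-Macaulay, then its non-zero submodules have dimension
$\dim N$, and its systems of parameters are $N$-regular sequences.
\item[(D)] (Depth lemma) If $0\to N'\to N\to N''\to0$ is exact, then
$$\depth N'\geq\min\{\depth N,\ \depth N''+1\}.$$
\end{itemize}

Let $D_j(N)$ denote the largest submodule of $N$ of dimension at most $j$; thus
$D_{-1}(N)=0$. For $N'\subseteq N$ we have $D_j(N')=N'\cap D_j(N)$, and $D_j$ is
an additive left exact functor. Following Schenzel \cite{sch}, we index
filtrations by dimension and allow repetitions.

\begin{definition}
A {\it filtration} of $M$ is a chain of submodules
$$\F:\ 0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_d=M
\qquad\text{with }\dim F_j\leq j.$$
The {\it dimension filtration} $\D$ is given by $F_j=D_j(M)$. A system of
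parameters $\un x$ of $M$ is {\it good} for $\F$ if
$F_j\cap(x_{j+1},\ldots,x_d)M=0$ for $0\leq j<d$. In that case
$x_{j+1},\ldots,x_d$ annihilate $F_j$, and we may put
$$\ha(\un x)=\ell(M/\un xM)-\sum_{j=0}^de(x_1,\ldots,x_j;F_j).$$
We call $\F$ {\it full} if $\dim D_j(M)/F_j<j$ for $0\leq j\leq d$.
\end{definition}

\begin{remark}\label{rem}
i) Given $M_0\subset\cdots\subset M_t=M$ satisfying the dimension condition, let
$F_j$ be the largest $M_i$ of dimension at most $j$, or $0$ if there is none. A
non-zero $M_i$ first appears at the index $j=d_i$. Its repetitions impose no new
condition on $\un x$, and by (B) they contribute nothing to the sum. So the good
systems and the number $\ha(\un x)$ are those of the Introduction. The
filtration $\D$ arises in this way from the distinct modules among
$D_0(M),\ldots,D_d(M)$.\\
ii) If $\un x$ is good for $\F$, then so is every $\un x(\un n)$.\\
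iii) If $\F$ is full and $N\subseteq M$ satisfies $N\cap F_r=0$, then
$D_r(N)=0$. Otherwise $D_r(N)$ would have some dimension $j$ with
$0\leq j\leq r$, and it would embed in $D_j(M)/F_j$, whose dimension is smaller.
\end{remark}

The next two lemmas are \cite[Lemma 2.4]{cc} and the computation behind
\cite[Lemma 2.6]{cc}. We prove them to keep the argument self-contained.

\begin{lemma}\label{exist}
Every filtration $\F$ of $M$ has a good system of parameters.
\end{lemma}
\begin{proof}
Choose $y_d,\ldots,y_1$ in this order. If $M/(y_{j+1},\ldots,y_d)M$ has
dimension $j\geq1$, use prime avoidance to pick $y_j\in\fm\cap\Ann F_{j-1}$
outside the $j$-dimensional primes of its support. This is possible because
$\dim F_{j-1}<j$. We obtain a system of parameters with
$(y_{j+1},\ldots,y_d)F_j=0$ for all $j$. By the Artin-Rees lemma,
$F_j\cap(y_{j+1},\ldots,y_d)^nM=0$ for large $n$, so $(y_1^n,\ldots,y_d^n)$ is
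good.
\end{proof}

\begin{lemma}\label{step}
Let $d\geq1$ and let $\un x$ be good for $\F$. Put $\ov M=M/x_dM$, let $\ov F_j$
be the image of $F_j$ in $\ov M$ for $j\leq d-2$, and let $\ov F_{d-1}=\ov M$.
Then $\un x'$ is good for $\ov\F$, and
\begin{equation}\label{rec}
\ha(\un x)=I_{\ov\F,\ov M}(\un x')+e\big(\un x';(0:_Mx_d)/F_{d-1}\big).
\end{equation}
Both terms on the right are non-negative.
\end{lemma}
\begin{proof}
For $0\leq j\leq d-2$, goodness gives $\ov F_j\simeq F_j$ and, by the modular
law, $(F_j+x_dM)\cap(x_{j+1},\ldots,x_d)M=x_dM$. Hence $\un x'$ is good for
$\ov\F$, and by (A)
\begin{align*}
\ha(\un x)-I_{\ov\F,\ov M}(\un x')
&=e(\un x';\ov M)-e(\un x;M)-e(\un x';F_{d-1})\\
&=e(\un x';0:_Mx_d)-e(\un x';F_{d-1}).
\end{align*}
By (B), this proves \eqref{rec}, and its last term is non-negative. Since $I$
vanishes in dimension $0$, repeated use of \eqref{rec} shows that $I$ is always
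non-negative.
\end{proof}

\section{Sequentially Cohen-Macaulay modules}
\begin{definition}
Put $Q_j=D_j(M)/D_{j-1}(M)$, a module which is zero or of dimension $j$. Then
$M$ is {\it sequentially Cohen-Macaulay} if every non-zero $Q_j$ is
Cohen-Macaulay, that is, if $\depth Q_j\geq j$ for $0\leq j\leq d$.
\end{definition}

We begin with the easy half of the theorem, which comes from
\cite[Theorem 1.5]{dd}. The argument is the usual one; compare
\cite[Corollary 2.3 and Theorem 4.3]{ct}.

\begin{lemma}\label{easy}
Let $M$ be sequentially Cohen-Macaulay, $D_j=D_j(M)$, and let $\un x$ be good
for $\D$. If $\fq$ is generated by some of the $x_i$, then the sequences
$$0\longrightarrow D_{j-1}/\fq D_{j-1}\longrightarrow D_j/\fq D_j
\longrightarrow Q_j/\fq Q_j\longrightarrow0$$
are exact. Moreover, $I_{\D,M}(\un x)=0$.
\end{lemma}
\begin{proof}
Exactness is clear if $Q_j=0$. Otherwise, the generators $x_i$ of $\fq$ with
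$i>j$ annihilate $D_j$, and the others form a $Q_j$-regular sequence by (C). So
exactness follows from the snake lemma, applied to one generator at a time.
Taking $\fq=(\un x)$ and using (A) and (B), we get
\[\ell(M/\un xM)=\sum_{j=0}^d\ell\big(Q_j/(x_1,\ldots,x_j)Q_j\big)
=\sum_{j=0}^de(x_1,\ldots,x_j;D_j).\qedhere\]
\end{proof}

The converse rests on the following lifting lemma.

\begin{lemma}\label{key}
Let $d\geq1$ and $x\in\fm$. Put $K=0:_Mx$, $L=xM$, $C=L/xL$ and
$\ov M=M/x^2M$. Suppose that
\begin{itemize}
\item[a)] $\ov M$ is sequentially Cohen-Macaulay of dimension $d-1$;
\item[b)] $D_{d-2}(C)=0$;
\item[c)] $\dim(0:_Lx)<d-1$.
\end{itemize}
Then $M$ is sequentially Cohen-Macaulay, $D_{d-1}(M)=K$, and the projection
$M\to\ov M$ maps $D_j(M)$ isomorphically onto $D_j(\ov M)$ for $j\leq d-2$.
\end{lemma}
\begin{proof}
The module $T=\bigcup_n(0:_Lx^n)$ has the same support as $0:_Lx$, so
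$\dim T<d-1$. Since $T\cap xL=xT$, the module $T/xT$ embeds in $C$. By (b) it is
zero, and $T=0$ by Nakayama's lemma. Thus $x$ is a non-zerodivisor on $L$, that
is, $K\cap L=0$.

Multiplication by $x$ maps $\ov M$ onto $C$, with kernel $(K+L)/xL$. The sum
$K+L$ is direct, so we have an exact sequence
$$0\longrightarrow K\oplus C\longrightarrow\ov M\longrightarrow C
\longrightarrow0.$$
Apply the left exact functor $D_j$, where $j\leq d-2$. As $D_j(C)=0$, the
projection induces an isomorphism $D_j(K)\simeq D_j(\ov M)$. Factoring out
$E=D_{d-2}(K)$ gives an exact sequence
$$0\longrightarrow (K/E)\oplus C\longrightarrow\ov M/D_{d-2}(\ov M)
\longrightarrow C\longrightarrow0.$$
The middle term has depth at least $d-1$ by (a). The left term has depth
$s=\min\{\depth K/E,\depth C\}$. By (D) we have $s\geq\min\{d-1,s+1\}$, and
therefore $s\geq d-1$.

It follows that $M/K\simeq L$ has depth $\depth C+1\geq d$, so $D_{d-1}(M/K)=0$
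by (C). Also $\dim K\leq d-1$, because $K$ embeds in $\ov M$. Hence
$D_{d-1}(M)=K$, and $D_j(M)=D_j(K)\simeq D_j(\ov M)$ for $j\leq d-2$. We have
shown that $Q_d=M/K$ and $Q_{d-1}=K/E$ have the required depths. The remaining
$Q_j$ are isomorphic to the corresponding factors for $\ov M$, so $M$ is
sequentially Cohen-Macaulay.
\end{proof}

\begin{proposition}\label{square}
Let $\un x$ be good for a filtration $\F$ of $M$. If
$\ha(x_1^2,\ldots,x_d^2)=0$, then $M$ is sequentially Cohen-Macaulay and $\F$ is
full.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$, put
$x=x_d$, and keep the notation of Lemma \ref{key}. Lemma \ref{step}, applied to
$(\un x',x^2)$, shows that $\un x'$ is good for the filtration $\ov\F$ of
$\ov M=M/x^2M$. Applied to $(x_1^2,\ldots,x_d^2)$, together with (B), it gives
\begin{equation}\label{two}
I_{\ov\F,\ov M}(x_1^2,\ldots,x_{d-1}^2)=0
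\qquad\text{and}\qquad
\dim\big((0:_Mx^2)/F_{d-1}\big)<d-1.
\end{equation}
We check the three hypotheses of Lemma \ref{key}.

a) By induction, $\ov M$ is sequentially Cohen-Macaulay and $\ov\F$ is full.

b) Since $F_{d-2}\cap xM=0$, the submodule $C=xM/x^2M$ of $\ov M$ meets
$\ov F_{d-2}$ in zero. Hence $D_{d-2}(C)=0$ by Remark \ref{rem}, (iii).

c) Since $xF_{d-1}=0$, the module $0:_Lx=x(0:_Mx^2)$ is a quotient of
$(0:_Mx^2)/F_{d-1}$. By \eqref{two} its dimension is less than $d-1$.

So $M$ is sequentially Cohen-Macaulay. Lemma \ref{key} also gives
$D_j(M)/F_j\simeq D_j(\ov M)/\ov F_j$ for $j\leq d-2$, and
$D_{d-1}(M)/F_{d-1}\subseteq(0:_Mx^2)/F_{d-1}$. Thus $\F$ is full.
\end{proof}

We can now prove the theorem of Cuong and Cuong \cite[Theorem 3.9]{cc}.

\begin{theorem}\label{main}
Let $\F$ range over the filtrations of $M$ satisfying the dimension condition.
Then conditions (i)--(v) below are equivalent.
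\begin{itemize}
\item[i)] $M$ is sequentially Cohen-Macaulay.
\item[ii)] For some $\F$, every system of parameters $\un x$ good for $\F$
satisfies $\ha(x_1^2,\ldots,x_d^2)=0$.
\item[iii)] For some $\F$, every system of parameters $\un x$ good for $\F$
satisfies $\ha(\un x(\un n))=0$ for all $n_1,\ldots,n_d\geq1$.
\item[iv)] For some $\F$, some system of parameters $\un x$ good for $\F$
satisfies $\ha(x_1^2,\ldots,x_d^2)=0$.
\item[v)] For some $\F$, some system of parameters $\un x$ good for $\F$
satisfies $\ha(\un x(\un n))=0$ for all $n_1,\ldots,n_d\geq1$.
\end{itemize}
\end{theorem}
\begin{proof}
We index the filtrations as in Remark \ref{rem}, (i). For $(i\Rightarrow iii)$,
take $\F=\D$ and apply Lemma \ref{easy} to $\un x(\un n)$. Setting all $n_i=2$
gives $(iii\Rightarrow ii)$ and $(v\Rightarrow iv)$. Lemma \ref{exist} gives
$(ii\Rightarrow iv)$ and $(iii\Rightarrow v)$. Finally, $(iv\Rightarrow i)$ is
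Proposition \ref{square}.
\end{proof}

\begin{remark}
i) For a sequentially Cohen-Macaulay module, the filtrations which work in any
one of (ii)--(v) are exactly the full ones. Necessity follows from Proposition
\ref{square}. Conversely, let $\F$ be full and $\un x$ good for $\F$. Remark
\ref{rem}, (iii), applied to $(x_{j+1},\ldots,x_d)M$, shows that $\un x$ is good
for $\D$. Then $\ha(\un x(\un n))=I_{\D,M}(\un x(\un n))=0$ by (B) and Lemma
\ref{easy}. In particular, a pair $\F,\un x$ satisfying (iv) also satisfies
(v).\\
ii) The hypotheses of Lemma \ref{key} hold if $0:_Mx=0:_Mx^2$ and $M/x^2M$ is
Cohen-Macaulay of dimension $d-1$. This is Goto's situation \cite{g}, which is
treated in \cite[Proposition 3.11]{cc} as an application of the main theorem.\\
iii) The squares in (iv) cannot be dropped; see \cite[Example 3.13]{cc}. In our
proof their role is to make $C$ both a submodule and a quotient of $\ov M$.
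\end{remark}

\section{dd-Sequences}
In \cite{cc}, Theorem \ref{main} is derived from a characterization by
dd-sequences. We show that this characterization follows in turn from Theorem
\ref{main}.

Written out, the definition in \cite{dd} says that a system of parameters
$\un x$ is a {\it dd-sequence} of $M$ if, for every $\un y=\un x(\un n)$ and all
$1\leq i\leq j\leq s\leq d$,
\begin{equation}\label{dd}
0:_Ny_iy_j=0:_Ny_j,\qquad\text{where }
N=M/(y_1,\ldots,y_{i-1},y_{s+1},\ldots,y_d)M.
\end{equation}
For such a sequence put $N_i=M/(x_1^{n_1},\ldots,x_i^{n_i})M$. Taking $s=d$ and
$n_i=\cdots=n_d=1$ in \eqref{dd}, we see that $0:_{N_{i-1}}x_i$ equals
$0:_{N_{i-1}}x_i^2$ and is annihilated by $x_i,\ldots,x_d$. Hence
\begin{equation}\label{fin}
0:_{N_{i-1}}x_i^k\ \text{ has finite length and does not depend on }k\geq1.
\end{equation}
The first lemma is part of \cite[Lemma 3.5]{cc}.

\begin{lemma}\label{good}
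A system of parameters $\un x$ which is a dd-sequence is good for $\D$.
\end{lemma}
\begin{proof}
Let $0\leq r<d$. By \eqref{fin}, $x_i$ lies in no associated prime of $N_{i-1}$
other than $\fm$. So the projection $N_{i-1}\to N_i$ lowers the dimension of
every submodule of positive dimension, and the image of $D_r(M)$ in $N_r$ has
finite length. This image is annihilated by a power of $x_{r+1}$, hence by
$x_{r+1}$, in view of \eqref{fin}. As $n_1,\ldots,n_r$ are arbitrary, Krull's
intersection theorem gives $x_{r+1}D_r(M)=0$. This holds for every $r$, so
$x_jD_r(M)=0$ whenever $j>r$.

Now let $u\in D_r(M)\cap(x_j,\ldots,x_d)M$ with $r<j\leq d$. Put
$P=(x_{j+1},\ldots,x_d)M$ and write $u\equiv x_jv$ modulo $P$. Then
$x_j^2v\in P$, so \eqref{dd} with $i=j=s$ gives
$x_jv\in(x_1^n,\ldots,x_{j-1}^n)M+P$ for all $n$. By Krull's theorem $u\in P$.
Applying this for $j=r+1,\ldots,d$ in turn yields
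$D_r(M)\cap(x_{r+1},\ldots,x_d)M=0$.
\end{proof}

\begin{lemma}\label{powers}
Let $\un x$ be a dd-sequence which is good for $\F$. If $\ha(\un x)=0$, then
$\ha(\un x(\un n))=0$ for all $\un n$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put
$\un y=\un x(\un n)$. Both terms on the right of \eqref{rec} vanish. They still
vanish when $\un x'$ is replaced by $\un y'$: the first by induction, since
$\un x'$ is a dd-sequence of $M/x_dM$, and the second by (B). Thus
$\ha(\un y',x_d)=0$.

It remains to see that $\ha(\un y)$ does not depend on $n_d$. By \eqref{fin} and
(B), $e(y_{i+1},\ldots,y_d;0:_{N_{i-1}}y_i)=0$ for $i<d$. So (A) gives
$e(\un y;M)=e(y_d;N_{d-1})$, and then
$$\ell(M/\un yM)-e(\un y;M)=\ell(0:_{N_{d-1}}y_d)=\ell(0:_{N_{d-1}}x_d).$$
The other terms of $\ha(\un y)$ do not involve $y_d$.
\end{proof}

The result below is \cite[Theorem 3.8]{cc}. In (ii) we make explicit the
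existence of a dd-sequence, which is presupposed there.

\begin{theorem}
Conditions (i)--(iii) below are equivalent.
\begin{itemize}
\item[i)] $M$ is sequentially Cohen-Macaulay.
\item[ii)] Some system of parameters of $M$ is a dd-sequence, and
$I_{\D,M}(\un x)=0$ for every such system $\un x$.
\item[iii)] Some system of parameters $\un x$ of $M$ is a dd-sequence with
$I_{\D,M}(\un x)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
$(ii\Rightarrow iii)$ is clear, and $(iii\Rightarrow i)$ follows from Lemmas
\ref{good}, \ref{powers} and Theorem \ref{main}.

\noindent$(i\Rightarrow ii)$. The vanishing follows from Lemmas \ref{good} and
\ref{easy}. By Lemma \ref{exist} and Remark \ref{rem}, (ii), it remains to check
\eqref{dd} for every $\un y$ which is good for $\D$. Put
$\fq=(y_1,\ldots,y_{i-1},y_{s+1},\ldots,y_d)$, and let $G_k$ be the image of
$D_k(M)$ in $N=M/\fq M$. By Lemma \ref{easy}, $G_k/G_{k-1}\simeq Q_k/\fq Q_k$.
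Let $i\leq h\leq s$. The element $y_h$ annihilates $G_{h-1}$. By (C) it is a
non-zerodivisor on $Q_k/\fq Q_k$ for $k\geq h$, hence on $N/G_{h-1}$. So if
$u\in N$ and $y_iy_ju=0$, then $y_ju\in G_{i-1}\subseteq G_{j-1}$. This forces
$u\in G_{j-1}$, and therefore $y_ju=0$.
\end{proof}

\end{document}
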